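\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathcal C_h}
\newcommand{\CD}{\mathcal D}
\newcommand{\LL}{\mathsf L_0}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FC}{\mathfrak C}
\newcommand{\TT}{\mathbb T}
\newcommand{\lcl}{\lambda_{\rm cl}}
\newcommand{\Gth}{\theta}
\newcommand{\Ge}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The buckling load of circular cylindrical shells\\ under arbitrary imperfections of load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabovsky and Harutyunyan showed that a twist of size $\epsilon$ changes the
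order of the buckling load of an axially compressed cylindrical shell of
thickness $h$ from $h$ to $h^{5/4}/(\epsilon+h^{1/4})$. We find the exact
asymptotics of the buckling load, in three-dimensional hyperelasticity, for
every linearly elastic trivial branch produced by loads at the ends of the
shell. The imperfection need not be small, axisymmetric or independent of
$h$. The formula involves only the end displacements and one universal
function, which describes the whole transition between the two scaling laws.
Generic imperfections give the exponent $5/4$ even when they carry no torque.
For smooth end data, matched up to a relative error $O(h)$, we construct the
non-linear trivial branch, and in the generic case we continue it past the
buckling load.
\end{abstract}

\section{Introduction}

According to the classical theory \cite{lorenz,timosh}, an axially compressed
circular cylindrical shell loses stability at the strain
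\begin{equation}\label{classical}
\lcl=2\mu,\qquad \mu=\frac{h}{\sqrt{12(1-\nu^2)}},
\end{equation}
where $h$ is the thickness divided by the radius and $\nu$ is Poisson's ratio.
Real shells buckle much earlier, and imperfections of shape and of load are
held responsible. This paper concerns the effect of the latter.

A rigorous approach to such questions, based on the second variation of the
three-dimensional energy, was proposed by Grabovsky and Truskinovsky
\cite{grtr}. Grabovsky and Harutyunyan combined it with sharp Korn
inequalities \cite{gh14} to prove (\ref{classical}) in \cite{gh15}, and to
study imperfections of load in \cite{gh16}. They assumed that the prebuckling
displacement has a regular expansion in the thickness variable, and deduced
that its limiting stress consists of a constant compression and a constant
shear \cite[Theorem 3.4]{gh16}. For the shear produced by a small twist
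$\epsilon>0$ they proved \cite[Theorem 3.5]{gh16} that the critical strain satisfies
\begin{equation}\label{GH}
\frac{ch^{5/4}}{\epsilon+h^{1/4}}\le\widehat\lambda(h)\le\frac{Ch^{5/4}}{\epsilon+h^{1/4}}.
\end{equation}
They also exhibited a twisted non-linear branch for one incompressible
material. Harutyunyan and Rodrigues \cite{hr} later treated non-circular cross
sections under a perfect axial load.

Within two-dimensional shell theories the subject is much older. The exponent
$5/4$ for torsion goes back to Donnell \cite{donnell}. Uniform combined loads
are studied in \cite{yamaki,lu}, and non-uniform loads are studied numerically
in \cite{song}. Formal asymptotic expansions of buckling modes that
concentrate near a ``weakest generator'' are developed by Tovstik and Smirnov
\cite{ts}. That idea, and the one-dimensional Rayleigh quotient
(\ref{Phi}) of semi-membrane theory, come from this literature.

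We prove that in three-dimensional elasticity the buckling load of a shell of
length $L$ is
\begin{equation}\label{formula}
\lambda^*(h)=\frac{(1+o(1))\,\lcl}{\displaystyle\max_\Gth\Phi\big(p(\Gth),L^{1/2}\mu^{-1/4}s(\Gth)\big)}.
\end{equation}
Here $p(\Gth)$ is the shortening of the generator $\Gth$ per unit length and
unit load, the shear $s(\Gth)$ is found from the end displacements by solving
a linear ODE, and $\Phi$ is a universal convex function. For a twist,
(\ref{formula}) replaces the bounds (\ref{GH}) by an asymptotic equality,
uniformly in $\epsilon$. But it holds for all loads applied at the ends, with
no regular expansion assumed, provided the displacement gradient is uniformly
of the order of the load, as the general theory of \cite{grtr,gh16} requires.
This class is much larger than that of \cite[Theorem 3.4]{gh16}: we show that
all smooth functions $p(\Gth)$ and $s(\Gth)$ occur. The main difficulty is that a
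compressive hoop stress of relative size $h^{1/2}$, or a shear of relative
size $h^{1/4}$, changes the answer. The stress must therefore be identified
accurately from a Lipschitz bound alone.

Section~\ref{sec:set} describes the setting and states the formula, which is
proved in Section~\ref{sec:proof}. In Section~\ref{sec:inst} we draw the
consequences for scaling instability, and raise the safe load given by the
Korn constant from $h^{3/2}$ to $h^{5/4}$ for all bounded stresses generated
at the ends. The non-linear trivial branches are constructed in
Appendix~\ref{app}.

\section{Buckling of shells loaded at the ends}\label{sec:set}

\subsection{Trivial branch and buckling load}

In cylindrical coordinates the shell is $\CC=I_h\times\omega$, where
$I_h=(1-h/2,1+h/2)$, $\omega=\TT\times(0,L)$ and $\TT=\mathbb R/2\pi\mathbb Z$.
We put $t=r-1$ and $\av f=h^{-1}\int_{I_h}f\,dr$. Volume integrals are divided
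by $h$, so that $\int_{\CC}f=\int_\omega\av{rf}\,d\Gth\,dz$, and $\|\cdot\|$ is
the corresponding $L^2$ norm. Vectors and matrices are written in the frame
$e_r,e_\Gth,e_z$, and a comma denotes differentiation. We write $(A,B)$ for
the Frobenius product, $A_s$ for the symmetric part, and $e(\phi)=(\nabla\phi)_s$.

The energy density $W$ is smooth near $I$ and frame indifferent, with
$W_F(I)=0$. The tensor $\LL=W_{FF}(I)$ is isotropic, with $\nu\in(-1,1/2)$ and
Young's modulus $1$. Constants $C$ depend only on $L$, $W$ and the bound $M$
below, and $h$ is always small.

A bounded matrix field $P$ is \emph{equilibrated} if
$\int_{\CC}(P,\nabla\phi)=0$ for all Lipschitz $\phi$ vanishing at $z=0,L$.
This is the weak form of $\nabla\cdot P=0$ with $Pe_r=0$ on the lateral faces.
A Lipschitz deformation $y$ is an \emph{equilibrium} if $W_F(\nabla y)$ is
equilibrated. Thus the loads at the ends are arbitrary. As in \cite{gh16}, the
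loading device prescribes the tangential and axial displacements, so that
stability is decided by the sign of
\[
\delta^2\mathcal E(\phi;y)=\int_{\CC}(W_{FF}(\nabla y)\nabla\phi,\nabla\phi)
\]
on the space
$V_h=\{\phi\in H^1(\CC;\mathbb R^3):\phi_\Gth=\phi_z=0\text{ at }z=0,L\}$.

\begin{definition}\label{def:branch}
A \textbf{trivial branch} is a family of equilibria $y(x;h,\lambda)$,
$0\le\lambda\le\lambda_1(h)$, for which there are displacements $u^h$ and a
constant $M$, independent of $h$ and $\lambda$, such that
\[
\|\nabla u^h\|_\infty\le M,\qquad\|\nabla y-I-\lambda\nabla u^h\|_\infty\le M\lambda^2.
\]
Its \textbf{buckling load} $\lambda^*(h)$ is the infimum of those $\lambda$ for
which $\delta^2\mathcal E(\phi;y)<0$ for some $\phi\in V_h$.
\end{definition}

This is part of \cite[Definition 2.1]{gh16}; the uniform bound on $\nabla u^h$
is used there in the proof of Lemma 2.7. For a symmetric stress field $\sigma$ let
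\[
\FS(\phi)=\int_{\CC}(\LL e(\phi),e(\phi)),\qquad
\FC(\phi)=\int_{\CC}(\sigma,\nabla\phi^T\nabla\phi).
\]
The \emph{constitutively linearized buckling load} $\widehat\lambda(h)$ is the
infimum of $-\FS/\FC$ over $\{\phi\in V_h:\FC(\phi)<0\}$, with
$\sigma=\LL e(u^h)$. It is related to $\lambda^*$ by the following estimate
from \cite{grtr,gh16}, valid for small $H$:
\begin{multline}\label{lin}
|(W_{FF}(I+H)G,G')-(\LL G,G')-(\LL H,G^TG')|\\
\le C|H|(|G_s||G'|+|G||G'_s|)+C|H|^2|G||G'|.
\end{multline}
To check it, write $W(F)=\widehat W(F^TF)$, so that
$(W_{FF}G,G')=4(\widehat W''(F^TG)_s,(F^TG')_s)+2(\widehat W',G^TG')$, and use
$4\widehat W''=\LL+O(|H|)$ and $2\widehat W'=\LL H+O(|H|^2)$.

The next definition covers linear and non-linear equilibria at once.

\begin{definition}
A displacement $u$ is \textbf{$M$-admissible} if $\|\nabla u\|_\infty\le M$ and
there is an equilibrated field $P$ with $\|P-\LL e(u)\|_\infty\le Mh$.
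\end{definition}

\subsection{Buckling of a single generator}

For $p,q\in\mathbb R$ we define, with norms in $L^2(0,1)$,
\begin{equation}\label{Phi}
\Phi(p,q)=\sup_{m\in\mathbb R\setminus\{0\}}\ \sup_{g\in H^2_0((0,1);\mathbb C)\setminus\{0\}}
\frac{2p\|g'\|^2-4qm\im\int_0^1g'\bar g}{m^{-4}\|g''\|^2+m^4\|g\|^2}.
\end{equation}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is finite, convex, even in $q$ and positively homogeneous
of degree one. The constant $c_0=\Phi(0,1)$ is positive, and
\begin{equation}\label{Phibd}
\max\{p_+,\,c_0|q|-|p|\}\le\Phi(p,q)\le p_++c_0|q|.
\end{equation}
Moreover $\Phi(1,q)>1$ for all $q\ne0$, and
\begin{equation}\label{43}
\Phi(1,q)=1+\tfrac32(2\pi)^{-2/3}|q|^{4/3}(1+o(1)),\qquad q\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the denominator in (\ref{Phi}), and let $b=\im\int g'\bar g$. Then
$d=2\|g'\|^2+R$ with $R=m^{-4}\|g''+m^4g\|^2$. Also
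$\|g\|^2\le C\min(m^4,m^{-4})d$, so $|mb|\le Cd$ and $\Phi$ is finite. It is a
supremum of linear functions, and it is even in $q$ because $m$ may change sign.
Letting $m\to\infty$ with $g$ fixed gives $\Phi\ge0$. For $g=e^{-im^2x}a(x)$,
with $a\in C_c^\infty(0,1)$ real and $\|a\|=1$, the quotient equals
\[
\frac{2p(m^4+\|a'\|^2)+4qm^3}{2m^4+6\|a'\|^2+m^{-4}\|a''\|^2}
=p+\frac{2q}m-\frac{2p\|a'\|^2}{m^4}+O\Big(\frac{|q|}{|m|^5}+\frac{|p|}{m^8}\Big).
\]
Hence $\Phi\ge p$, strictly if $q\neq0$. Together with $2\|g'\|^2\le d$ this
gives (\ref{Phibd}). Taking $m^3=4\pi^2/q$ and $\|a'\|$ close to $\pi$ gives the
lower bound in (\ref{43}).

For the upper bound apply the Poincar\'e inequality to
$e^{\mp im^2x}(g'\pm im^2g)\in H_0^1$. For one choice of sign we get
$R\ge\pi^2m^{-4}\|g'\pm im^2g\|^2\ge4\pi^2m^{-2}|b|$. So for $p=1$ the numerator
exceeds $d$ by at most
\[
4m^2|b|\Big(\frac{|q|}{|m|}-\frac{\pi^2}{m^4}\Big)\le 2m^2|b|\cdot\tfrac32(2\pi)^{-2/3}|q|^{4/3}.
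\]
Finally $2m^2|b|\le\|g'\|^2+m^4\|g\|^2=2\|g'\|^2+\int(g''+m^4g)\bar g\le d+\sqrt{Rd}$,
and $R\le C|q|d$ whenever the quotient is at least $1$.
\end{proof}

The substitution $f(z)=g(z/L)$, $m=n\mu^{1/4}L^{1/2}$ turns (\ref{Phi}) into
\begin{equation}\label{Phiscaled}
\Phi(p,L^{1/2}\mu^{-1/4}s)=\sup_{n\in\mathbb R\setminus\{0\}}\ \sup_{f\in H^2_0(0,L)}
\frac{2\mu\int_0^L\big(p|f'|^2-2sn\im(f'\bar f)\big)dz}
{\int_0^L\big(n^{-4}|f''|^2+\mu^2n^4|f|^2\big)dz}.
\end{equation}

\subsection{The formula for the buckling load}

Let $u$ be Lipschitz and $U=\av u$. We define $p$ and $s$ on $\TT$ by
\begin{gather}
p(\Gth)=-\frac{U_z(\Gth,L)-U_z(\Gth,0)}L,\label{p}\\
2(1+\nu)s-\frac{L^2}{12}s''=\frac{U_\Gth(\Gth,L)-U_\Gth(\Gth,0)}L
+\frac{U_{z,\Gth}(\Gth,0)+U_{z,\Gth}(\Gth,L)}2,\label{s}
\end{gather}
and we set
\[
\Lambda[u]=\max_{\Gth\in\TT}\Phi\big(p(\Gth),L^{1/2}\mu^{-1/4}s(\Gth)\big),\qquad
Q=1+h^{-1/4}\|s\|_\infty .
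\]
These quantities depend only on the data prescribed by the loading device. If
$\|\nabla u\|_\infty\le M$, then $p$ is bounded in $W^{1,\infty}$ and $s$ in
$W^{2,\infty}$. By interpolation and (\ref{Phibd}),
\begin{equation}\label{Q}
\|s'\|_\infty\le C\|s\|_\infty^{1/2}\le CQh^{1/8},\qquad C^{-1}Q\le1+\Lambda[u]\le CQ.
\end{equation}

\begin{theorem}[The linearized problem]\label{th:lin}
As $h\to0$, uniformly over all $M$-admissible $u$, with $\sigma=\LL e(u)$,
\[
\sup_{\phi\in V_h\setminus\{0\}}\frac{-\lcl\,\FC(\phi)}{\FS(\phi)}=\Lambda[u]+o(1)(1+\Lambda[u]).
\]
\end{theorem}

\begin{theorem}[The buckling load]\label{th:main}
\textup{(a)} As $h\to0$, uniformly over all equilibria $y$ with $\|\nabla y-I\|_\infty\le Mh$,
\[
\inf_{\phi\in V_h\setminus\{0\}}\frac{\delta^2\mathcal E(\phi;y)}{\FS(\phi)}=1-\Gamma+o(1)(1+\Gamma),
\qquad\Gamma=\frac{\Lambda[y-x]}{\lcl}.
\]
\textup{(b)} Suppose that a trivial branch satisfies $\Lambda[u^h]\ge c$ and
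$\lambda_1(h)\ge(1+c)\lcl/\Lambda[u^h]$ for some $c>0$. Then
\[
\lim_{h\to0}\frac{\lambda^*(h)\Lambda[u^h]}{\lcl}=\lim_{h\to0}\frac{\widehat\lambda(h)\Lambda[u^h]}{\lcl}=1.
\]
\end{theorem}

The two conditions in (b) hold automatically in the setting of \cite{gh16},
where $\lambda_1$ is independent of $h$ and the shell is compressed. Indeed, if
$\lambda$ is the mean compressive strain, then $p$ has mean $1$ and $\Lambda[u^h]\ge1$.

\section{Asymptotics of the critical load}\label{sec:proof}

The proofs rest on two descriptions, one of the variations and one of the
stress. Together they reduce $\FC$ to a form in a single scalar function.

\subsection{Korn-type inequalities}

We need versions of the inequalities of \cite{gh14,gh15} that keep track of the
frequency. For functions $w,v$ of $(\Gth,z)$, let $\Omega(w,v)$ be the skew matrix with
\[
\Omega_{r\Gth}=w_{,\Gth}-v,\qquad\Omega_{rz}=w_{,z},\qquad\Omega_{\Gth z}=v_{,z}.
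\]

\begin{lemma}\label{lem:mode}
Let the components of $\phi$ be functions of $r$ times $e^{i(n\Gth+\xi z)}$, with
$n\in\mathbb Z$, $\xi\in\frac\pi L\mathbb Z$. Put $k^2=n^2+\xi^2$,
$\Ge^2=\av{|e(\phi)|^2}$, $w=\av{\phi_r}$, $v=\av{\phi_\Gth}$. Then
\begin{itemize}
\item[(a)] $\av{|\nabla\phi-\Omega(w,v)|^2}\le C\Ge^2$ and $k|v|\le C(|w|+\Ge)$.
\item[(b)] If $k\ge2$, then $k|w|\le C(1+(hk)^{-1})\Ge$.
\item[(c)] If $\xi\ne0$, then $|\xi w|\le Ch^{-1/2}\Ge$, $|\xi v|\le Ch^{-1/4}\Ge$ and
$k|w|\le C(1+h^{-3/4}|\xi|^{-1/2})\Ge$.
\item[(d)] If $0<k\le h^{-7/8}$, then
\[
(\xi^4k^{-4}+\mu^2k^4)^{1/2}|w|\le\av{r(\LL e(\phi),\overline{e(\phi)})}^{1/2}+C(h^{1/8}\Ge+h|w|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Korn's second inequality on cells of diameter comparable to $h$ gives
$\av{|\nabla\phi|^2}\le C(\Ge^2+h^{-2}\av{|\phi|^2})$. For large $k$ we also have
$k^2\av{|\phi|^2}\le C\av{|\nabla\phi|^2}$. So there is $C_0$ such that
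$\av{|\nabla\phi|^2+k^2|\phi|^2}\le C\Ge^2$ when $hk\ge C_0$, and the lemma follows in that case.

Let $hk\le C_0$ and $a=\av{\phi_z}$. Errors below are measured in mean square over $I_h$. Integrating
\[
\phi_{r,r}=e_{rr},\qquad r(\phi_\Gth/r)_{,r}=2e_{r\Gth}-in\phi_r/r,\qquad\phi_{z,r}=2e_{rz}-i\xi\phi_r,
\]
we obtain $\phi=(w,\ rv-intw,\ a-i\xi tw)+O(h\Ge)$. Hence, up to $O(h(1+k)\Ge)$,
\[
re_{\Gth\Gth}=\gamma_{\Gth\Gth}+t\kappa_{\Gth\Gth},\qquad e_{zz}=\gamma_{zz}+t\kappa_{zz},\qquad
re_{\Gth z}=\gamma_{\Gth z}+(t+t^2/2)\kappa_{\Gth z},
\]
where
\begin{align*}
\gamma_{\Gth\Gth}&=inv+w,&\gamma_{zz}&=i\xi a,&2\gamma_{\Gth z}&=i\xi v+ina,\\
\kappa_{\Gth\Gth}&=n^2w+inv,&\kappa_{zz}&=\xi^2w,&\kappa_{\Gth z}&=n\xi w+i\xi v.
\end{align*}
It follows that $|\gamma|+h|\kappa|\le C\Ge$. The entries $(in\phi_r-\phi_\Gth)/r$,
$i\xi\phi_r$ and $i\xi\phi_\Gth$ of $\nabla\phi$ equal $inw-v$, $i\xi w$ and
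$i\xi v+t\kappa_{\Gth z}$ up to $O(\Ge)$. This proves the first part of (a). The
second part follows from $|nv|\le|w|+C\Ge$ if $|\xi|\le|n|$, and from
$|\xi v|\le|na|+C\Ge\le C\Ge$ otherwise. Next,
\begin{equation}\label{compat}
\xi^2w=\xi^2\gamma_{\Gth\Gth}-2n\xi\gamma_{\Gth z}+n^2\gamma_{zz},\qquad
(k^2-1)w=\kappa_{\Gth\Gth}+\kappa_{zz}-\gamma_{\Gth\Gth}.
\end{equation}
The second identity gives (b). If $\xi\ne0$, the two identities give
$\xi^2|w|\le Ck^2\Ge$ and $k^2|w|\le C\Ge/h$ (for $k<2$ use the first one). These
imply both bounds on $w$ in (c). The bound on $v$ follows from
$|\xi v|^2\le C\Ge|\xi v|+|nv||\xi a|\le C\Ge k|v|$.

The minimum of the quadratic form $\LL$ over strains with tangential part $\gamma$ is
\[
q_2(\gamma)=\frac{(1-\nu)|\gamma|^2+\nu|\operatorname{Tr}\gamma|^2}{1-\nu^2},
\]
and $q_2(\gamma)\ge|\gamma b\cdot b|^2$ for every unit vector $b\in\mathbb R^2$.
By (a), the tangential part of $e(\phi)$ is $\gamma+tw\,(n,\xi)\otimes(n,\xi)$ up to
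$O(h(1+k)\Ge+h|w|)$. The average of $q_2$ on this expression is
$q_2(\gamma)+\mu^2k^4|w|^2$. Taking $b=(\xi,-n)/k$ and using (\ref{compat}) we get (d).
\end{proof}

Following \cite{gh15}, we extend $\phi\in V_h$ to a $2L$-periodic $H^1$ field, with
$\phi_r,\phi_\Gth$ even and $\phi_z$ odd in $z$. By isotropy the density of $\FS$ is
even in $z$, and $\FS$ is the sum of the contributions of the Fourier modes. From
now on $w$ and $v$ denote the parts of $\av{\phi_r}$ and $\av{\phi_\Gth}$ with
$k\le h^{-7/8}$, and $\Omega=\Omega(w,v)$. We normalize the Fourier coefficients by
$\|w\|^2=\sum|\widehat w|^2$ and put
\begin{equation}\label{D}
D(w)=\sum_{k>0}(\xi^4k^{-4}+\mu^2k^4)|\widehat w(n,\xi)|^2\ \ge\ 2\mu\|w_{,z}\|^2.
\end{equation}
Complex-valued fields are allowed. Each harmonic in $\Gth$ of a field in $V_h$
then belongs to $V_h$.

\begin{lemma}\label{lem:var}
Let $\phi\in V_h$ and $\|e(\phi)\|\le1$. Then $D(w)\le\FS(\phi)+Ch^{1/8}$, and
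\begin{gather}
\|w\|+\|w_{,z}\|+\|v\|_{H^1}\le Ch^{-1/2},\qquad\|w_{,\Gth}\|\le Ch^{-3/4},\qquad\|v_{,z}\|\le Ch^{-1/4},\label{wv}\\
\|\nabla\phi-\Omega\|\le Ch^{-1/8},\qquad\|\Omega\|_{H^1}\le Ch^{-1},\qquad
\sup_z\int_\TT|\Omega|^2d\Gth\le Ch^{-3/2}.\label{Om}
\end{gather}
If $\phi$ contains only the harmonic $e^{in\Gth}$, then
\begin{equation}\label{harm}
\|\phi_{\Gth,z}\|\le C(1+|n|),\qquad\|w\|\le C\min\{1+n^2,\ h^{-1}(1+n^2)^{-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
For a single harmonic, the boundary conditions and the formulas for $e_{zz}$,
$e_{\Gth z}$, $e_{\Gth\Gth}$ give in turn $\|\phi_z\|\le C$,
$\|\phi_\Gth\|\le C\|\phi_{\Gth,z}\|\le C(1+|n|)$ and $\|\phi_r\|\le C(1+n^2)$. With
Lemma~\ref{lem:mode}(b) this proves (\ref{harm}). Summing over $n$ we obtain the
bounds on $w$ and $w_{,\Gth}$; we also see that the mean of $v$ is bounded. The rest
of (\ref{wv}) follows from parts (a) and (c) of Lemma~\ref{lem:mode}, and the bound
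on $D$ from part (d).

By (a) and (b), the modes with $k>h^{-7/8}$ contribute at most $Ch^{-1/8}$ to
$\|\nabla\phi\|$. Likewise $\|\nabla^2w\|\le C/h$ and
$\|\nabla^2v\|\le C(\|\nabla w\|+h^{-7/8})$. This gives the first two bounds in
(\ref{Om}). For $f=v,v_{,z},w_{,z}$ we have
$\sup_z\int|f|^2d\Gth\le C\|f\|\|f\|_{H^1}\le Ch^{-3/2}$. Finally,
$\frac d{dz}\int|w_{,\Gth}|^2d\Gth=-2\re\int w_{,\Gth\Gth}\bar w_{,z}d\Gth$, so
\[
\sup_z\int_\TT|w_{,\Gth}|^2d\Gth\le C\big(\|w_{,\Gth}\|^2+\|w_{,\Gth\Gth}\|\|w_{,z}\|\big)\le Ch^{-3/2}.\qedhere
\]
\end{proof}

In particular, we recover the Korn inequality of \cite{gh14}:
\begin{equation}\label{Korn}
\|\nabla\phi\|\le Ch^{-3/4}\|e(\phi)\|,\qquad\phi\in V_h.
\end{equation}

\subsection{The stress before buckling}

We derive approximate shell equations from a pointwise bound, in the spirit of
John \cite{john}. The errors are kept in divergence form, which allows us to
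come very close to the ends. The symbol $\CD^j$ stands for any distribution
$\sum_{|\alpha|\le j}\partial^\alpha b_\alpha$ in the variables $(\Gth,z)$ with
$\|b_\alpha\|_\infty\le C$. In this subsection $O(\cdot)$ refers to the supremum norm. Let
\[
N=\av\sigma,\qquad X=N_{\Gth\Gth},\qquad Y=N_{\Gth z},\qquad Z=N_{zz},\qquad
\omega_\rho=\TT\times(\rho,L-\rho).
\]

\begin{lemma}\label{lem:stress}
Let $u$ be $M$-admissible, $\sigma=\LL e(u)$ and $\rho_0=h^{9/16}$. Then in $\omega_{\rho_0}$
\begin{gather*}
Ne_r=h^{7/8}\CD^1,\qquad X=h^{7/8}\CD^1,\\
Y=s+O(h^{5/16})+h^{7/8}\CD^1,\qquad Z=-p+O(Qh^{1/16})+h^{7/8}\CD^1.
\end{gather*}
\end{lemma}

\begin{proof}
A translation changes none of $\sigma,p,s$. So we may assume that the cylindrical
components of $u$ and their first derivatives are bounded by $C$.

\emph{Step 1: averaged equations.} The equations of equilibrium are
\begin{align*}
(rP_{rr})_{,r}+P_{r\Gth,\Gth}-P_{\Gth\Gth}+rP_{rz,z}&=0,\\
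(rP_{\Gth r})_{,r}+P_{\Gth\Gth,\Gth}+P_{r\Gth}+rP_{\Gth z,z}&=0,\\
(rP_{zr})_{,r}+P_{z\Gth,\Gth}+rP_{zz,z}&=0.
\end{align*}
We average them against $t$, $t^2$ and $1$, using the lateral boundary condition and
$P=\sigma+O(h)$. For $i=r,\Gth,z$ the first two weights give
\begin{equation}\label{mom}
N_{ir}=\av{t\sigma_{i\Gth}}_{,\Gth}+\av{t\sigma_{iz}}_{,z}+h^2\CD^1+h\CD^0=h\CD^1,\qquad
\av{t\sigma_{ir}}=h^2\CD^1.
\end{equation}
Since $N$ is symmetric, the weight $1$ then gives
\begin{equation}\label{equil}
X=N_{\Gth r,\Gth}+N_{zr,z}+h\CD^1,\qquad X_{,\Gth}+Y_{,z}=h\CD^1,\qquad Y_{,\Gth}+Z_{,z}=h\CD^1.
\end{equation}
The tangential components of $\sigma$ are linear combinations of $\sigma_{rr}$ and the
tangential components of $e(u)$. The first moments in $t$ of the latter are
$h^2\CD^1$, because $\av{tu_i}$ and $\av{tu_i/r}$ are $O(h^2)$. Thus (\ref{mom})
improves to $N_{\Gth r},N_{zr}=h^2\CD^2+h\CD^0$, and
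\begin{equation}\label{X}
X=h^2\CD^3+h\CD^1.
\end{equation}
The average of Hooke's law reads
\begin{equation}\label{Hooke}
\begin{gathered}
X-\nu Z=U_{\Gth,\Gth}+U_r+h\CD^1,\qquad Z-\nu X=U_{z,z}+h\CD^1,\\
2(1+\nu)Y=U_{\Gth,z}+U_{z,\Gth}+h\CD^0.
\end{gathered}
\end{equation}
Therefore $(X-\nu Z)_{,zz}+(Z-\nu X)_{,\Gth\Gth}-2(1+\nu)Y_{,\Gth z}=U_{r,zz}+h\CD^3$.
Let $\Delta=\partial_\Gth^2+\partial_z^2$. By (\ref{equil}), and since $U_{r,z}$ is bounded, this becomes
\begin{equation}\label{trace}
\Delta(X+Z)=\CD^1+h\CD^3.
\end{equation}
Let $f$ be any of $X,Y,Z$. We claim that
\begin{equation}\label{two}
\Delta^2f=\CD^3+h\CD^5,\qquad\nabla^3f=\CD^2+h\CD^4+h^2\CD^6.
\end{equation}
By (\ref{equil}), $\Delta X$, $\Delta Y$, $\Delta Z$ equal $(X+Z)_{,zz}$,
$-(X+Z)_{,\Gth z}$, $(X+Z)_{,\Gth\Gth}$ up to $h\CD^2$. This and (\ref{trace}) give the
first relation. The second holds for $X$ by (\ref{X}). It holds for $Z$ because
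$Z_{,zz}=X_{,\Gth\Gth}+h\CD^2$ and $Z_{,\Gth\Gth}=\Delta(X+Z)-\Delta X-Z_{,zz}$, and every
third derivative of $Z$ is a derivative of one of these. It then holds for $Y$ by (\ref{equil}).

\emph{Step 2: scales below $\rho_0$.} For a fixed kernel $K\in C_c^\infty((-1,1)^2)$ and
$\rho\le1$ put $K_\rho f(x)=\int K(x')f(x+\rho x')dx'$. For $j\ge1$ we have both
$K_\rho\CD^j=O(\rho^{-j})$ and $K_\rho\CD^j=\rho^{1-j}\CD^1$.

Let $A$ be a radial kernel supported in the unit disc, with $\int A=1$ and
$\int|x|^2A=0$. The fundamental theorem of calculus gives
\begin{equation}\label{moll}
f-A_\rho f=\rho\CD^1\quad\text{in }\omega_\rho.
\end{equation}
A radial test function $g$ of mean zero is the Laplacian of a radial test function
supported in the same disc, whose integral is $\frac14\int|x|^2g$. Applying this twice
we get $4A(2\,\cdot)-A=\Delta^2\Psi$, with $\Psi$ supported in the unit disc. By (\ref{two}),
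\[
A_{\rho/2}f-A_\rho f=\rho^4\Psi_\rho(\Delta^2f)=(\rho^2+h)\CD^1.
\]
We sum over $\rho=\rho_0,\rho_0/2,\dots$ down to the scale $h$, where we use (\ref{moll}).
This gives $f-A_{\rho_0}f=h|\log h|\,\CD^1$ in $\omega_{\rho_0}$. By (\ref{X}),
$A_{\rho_0}X=(h^2\rho_0^{-2}+h)\CD^1=h^{7/8}\CD^1$. It remains to show that in $\omega_{\rho_0}$
\begin{equation}\label{goal}
A_{\rho_0}Y=s+O(h^{5/16}),\qquad A_{\rho_0}Z=-p+O(Qh^{1/16}).
\end{equation}
By the symmetry $z\mapsto L-z$ it is enough to consider $z\le L/2$.

\emph{Step 3: scales above $\rho_0$.} A kernel $K'$ supported in an open square and
orthogonal to the polynomials of degree at most $2$ is a sum of third derivatives of
test functions supported in that square. The second relation in (\ref{two}) then gives
\[
|K'_\rho f|\le C(\rho+h\rho^{-1}+h^2\rho^{-3}).
\]
Choose a one-sided kernel $K\in C_c^\infty((0,1)^2)$ with integral $1$ and vanishing
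moments of orders $1$ and $2$. Choose $\rho_1\in[h^{5/16},2h^{5/16})$ with $\rho_1/\rho_0$ a
power of $2$. We apply the last estimate to $K'=A-K$ at the scale $\rho_0$, and to
$K'=4K(2\,\cdot)-K$ at the scales $2\rho_0,4\rho_0,\dots,\rho_1$. For $\rho_0<z\le L/2$ we find
\begin{equation}\label{chain}
|A_{\rho_0}f-K_{\rho_1}f|\le C(\rho_1+h\rho_0^{-1}+h^2\rho_0^{-3})\le Ch^{5/16}.
\end{equation}

\emph{Step 4: the membrane equations.} Write $f^*=K_{\rho_1}f$, and likewise $U^*$.
These functions are smooth for $0\le z\le l=L-\rho_1$. Note that $h\rho_1^{-2}\le\rho_1$ and
$h\rho_1^{-3}\le h^{1/16}$. By (\ref{equil}), (\ref{X}) and (\ref{Hooke}),
\begin{equation}\label{star}
Y^*_{,z}=O(h\rho_1^{-2}),\qquad Z^*_{,z}+Y^*_{,\Gth}=O(h\rho_1^{-1}),\qquad Z^*-U^*_{z,z}=O(h\rho_1^{-1}),
\end{equation}
and each differentiation of these errors costs a factor $\rho_1^{-1}$. Let
$s_*=6l^{-3}\int_0^lz(l-z)Y^*dz$. Then $Y^*=s_*+O(\rho_1)$ and
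$Y^*_{,\Gth}=s_*'+O(h^{1/16})$. Integrating by parts and using (\ref{star}),
\[
\int_0^lU_z^*dz-\frac l2\big(U_z^*|_{z=0}+U_z^*|_{z=l}\big)=-\frac12\int_0^lz(l-z)U^*_{z,zz}dz
=\frac{l^3}{12}s_*'+lb,
\]
where $b=O(\rho_1)$ and $b'=O(h^{1/16})$. Integrating the last equation of (\ref{Hooke}) in $z$, we obtain
\[
2(1+\nu)s_*-\frac{l^2}{12}s_*''=\frac{U_\Gth^*|_{z=l}-U_\Gth^*|_{z=0}}l
+\frac{(U_z^*|_{z=0}+U_z^*|_{z=l})'}2+b'+O(\rho_1).
\]
In particular $s_*''=O(1)$, so $l$ may be replaced by $L$ in the coefficients. The values of
$U^*$ at $z=0,l$ differ from those of $U$ at $z=0,L$ by $O(\rho_1)$. Hence $s_*$ solves
(\ref{s}) up to an error $\rho_1\CD^1$. The Green function of (\ref{s}) is Lipschitz, so
$s_*=s+O(\rho_1)$. Consequently $\|s_*'\|_\infty\le C\|s_*\|_\infty^{1/2}\le CQh^{1/8}$, and
$Z^*_{,z}=O(Qh^{1/16})$. By (\ref{star}) the mean of $Z^*$ over $(0,l)$ is $-p+O(\rho_1)$. Thus
$Y^*=s+O(\rho_1)$ and $Z^*=-p+O(Qh^{1/16})$, and (\ref{chain}) gives (\ref{goal}).
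\end{proof}

\subsection{Reduction to a scalar form}

For a possibly complex function $f$ on $\omega$ let
\[
B(f)=\int_\omega\big(p(\Gth)|f_{,z}|^2-2s(\Gth)\re(f_{,z}\bar f_{,\Gth})\big)d\Gth\,dz.
\]

\begin{lemma}\label{lem:red}
If $u$ is $M$-admissible, then $|\FC(\phi)+B(w)|\le CQh^{-15/16}\|e(\phi)\|^2$ for all real $\phi\in V_h$.
\end{lemma}

\begin{proof}
Let $\|e(\phi)\|=1$ and $G=\Omega^T\Omega$, so that $G_{\Gth z}=(w_{,\Gth}-v)w_{,z}$ and
$G_{zz}=w_{,z}^2+v_{,z}^2$. Let $\chi(z)$ be a cutoff supported in $\omega_\rho$ and equal to $1$ on
$\omega_{2\rho}$, with $|\chi'|\le C/\rho$. For any $\sigma$ with $\|\sigma\|_\infty\le C$, the
bounds (\ref{Om}) imply
\begin{equation}\label{cut}
\FC(\phi)=\int_\omega\chi(N,G)+O(h^{-7/8}+\rho h^{-3/2}),\qquad\|\chi G\|_{W^{1,1}}\le Ch^{-7/4}.
\end{equation}
Take $\rho=\rho_0$ and insert Lemma~\ref{lem:stress}. The terms $h^{7/8}\CD^1$ contribute
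$O(h^{-7/8})$. By (\ref{wv}), $\|G_{\Gth z}\|_{L^1}\le Ch^{-5/4}$ and $\|G_{zz}\|_{L^1}\le Ch^{-1}$,
so the other errors contribute $O(Qh^{-15/16})$. Removing $\chi$ again, we get
$\FC(\phi)=\int_\omega(2sG_{\Gth z}-pG_{zz})+O(Qh^{-15/16})$. By (\ref{wv}) the terms
containing $v$ are $O(Qh^{-3/4})$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{th:lin}]
Write $\Lambda=\Lambda[u]$. By Lemma~\ref{lem:red} and (\ref{Q}), we must show that
the supremum of $2\mu B(w)/\FS(\phi)$ is $\Lambda+o(Q)$.

\emph{Upper bound.} Let $\|e(\phi)\|=1$ and fix $\eta\in(0,1/2)$. The constants $C$ do not
depend on $\eta$, while the terms $o(1)$ may. Let $J=\lfloor\eta^2h^{-1/4}\rfloor$. For
$j\in\mathbb Z$ let $\phi^j$ and $w^j$ be the parts of $\phi$ and $w$ with $j\le n<j+J$, and let
$\Ge_j=\|e(\phi^j)\|$. Then $\sum\Ge_j^2=J$ and $\sum D(w^j)=JD(w)$.

Two harmonics $n,n'$ lie together in $(J-|n-n'|)_+$ of these blocks. Hence
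$J^{-1}\sum B(w^j)$ is the form $B(w)$ with $p$ and $s$ replaced by their Fej\'er means. These
differ from $p$ and $s$ by at most $CJ^{-1}\log J$ times the respective Lipschitz constants.
By (\ref{Q}) and (\ref{wv}),
\[
2\mu B(w)=\frac1J\sum_j2\mu B(w^j)+o(Q).
\]
Since $D(w)\le\FS(\phi)+o(1)$ and $\eta$ is arbitrary, it suffices to prove, uniformly in $j$, that
\begin{equation}\label{block}
2\mu B(w^j)\le\Lambda D(w^j)+(C\eta+o(1))Q\Ge_j^2.
\end{equation}
By homogeneity we may assume $\Ge_j=1$. Then Lemma~\ref{lem:var} applies to $\phi^j$.

Suppose that $|j|h^{1/4}\notin[\eta,1/\eta]$. Then $\|w^j_{,\Gth}\|\le C\eta h^{-3/4}$ by
(\ref{harm}), so the shear term in $2\mu B(w^j)$ is at most $C\eta Q$. The axial term is at
most $\Lambda D(w^j)$, by (\ref{D}) and $p_+\le\Lambda$. This proves (\ref{block}).

Now let $|j|h^{1/4}\in[\eta,1/\eta]$. Split $w^j=w^\flat+w^\sharp$, where $w^\flat$ contains the
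frequencies $|\xi|\le h^{-1/8}$. Then $\|w^\sharp\|\le h^{1/8}\|w^j_{,z}\|\le Ch^{-3/8}$. We claim that
$w^\flat$ is almost clamped. It is a cosine polynomial in $z$, so $w^\flat_{,z}=0$ at the ends.
Let $v^\flat$ be the part of $\av{\phi^j_\Gth}$ with $|\xi|\le h^{-1/8}$. Since $\av{\phi_\Gth^j}$ vanishes
at the ends, the Cauchy--Schwarz inequality and (\ref{harm}) give
\[
\|v^\flat(\cdot,z)\|_{L^2(\TT)}\le C\Big(\sum_{|\xi|>h^{-1/8}}\xi^{-2}\Big)^{1/2}\|\phi^j_{\Gth,z}\|
\le C|j|h^{1/16},\qquad z=0,L.
\]
The function $w^\flat+v^\flat_{,\Gth}$ is the part of $\av{re_{\Gth\Gth}(\phi^j)}$ with $|\xi|\le h^{-1/8}$,
so its traces have norm at most $Ch^{-1/16}$. Therefore the traces of $w^\flat$ have norm at most
$C(j^2h^{1/16}+h^{-1/16})=o(h^{-1/2})$. Subtracting from $w^\flat$ a cubic polynomial in $z$, we obtain
$f\in L^2(\TT;H_0^2(0,L))$ with
\begin{equation}\label{f}
\|f-w^\flat\|_{L^2(\TT;H^2(0,L))}=o(h^{-1/2}).
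\end{equation}
Let $g=w^j-f$, so that $\|g\|=o(h^{-1/2})$. We have
$\|w^j_{,\Gth}-ijw^j\|\le J\|w^j\|\le C\eta^2h^{-3/4}$. Also, for every $\Gth$,
\[
\int_0^Lw^j_{,z}\overline{w^j}\,dz=\int_0^L\big(f_{,z}\bar f+w^j_{,z}\bar g-g\bar f_{,z}\big)dz.
\]
Since $p$ does not depend on $z$, the axial term splits between $w^\flat$ and $w^\sharp$. Using
$\|s\|_\infty\le Qh^{1/4}$ and $\|w^j_{,z}\|+\|f_{,z}\|\le Ch^{-1/2}$, we conclude that
\[
2\mu B(w^j)\le2\mu\int_\omega\big(p|f_{,z}|^2-2sj\im(f_{,z}\bar f)\big)+\Lambda D(w^\sharp)+(C\eta+o(1))Q.
\]
We apply (\ref{Phiscaled}) on each generator. It bounds the first term on the right by
$\Lambda D_j(f)$, where $D_j(f)=j^{-4}\|f_{,zz}\|^2+\mu^2j^4\|f\|^2$. On the spectrum of $w^\flat$ we have
$k/|j|=1+O(\eta)$, so $D_j(w^\flat)\le(1+C\eta)D(w^\flat)\le C$. By (\ref{f}), $D_j(f-w^\flat)=o(1)$. Since
$D(w^\flat)+D(w^\sharp)=D(w^j)$, this proves (\ref{block}).

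\emph{Lower bound.} Fix $\delta>0$. By homogeneity and compactness of the unit circle, there is a
finite set of pairs $(m,g)$, $g\in C_c^\infty(0,1)$, such that for every $(p,q)$ one of them
realizes the supremum (\ref{Phi}) to within $\delta(|p|+|q|)$. Let $\Gth_0$ be a point where the
maximum $\Lambda$ is attained, and take the corresponding pair. Put $n=m\mu^{-1/4}L^{-1/2}$,
$f(z)=g(z/L)$, $\ell=h^{3/16}$ and
\[
V=\ell^{-1/2}\alpha\Big(\frac{\Gth-\Gth_0}\ell\Big)\re\big(e^{in\Gth}f(z)\big),\qquad|\Gth-\Gth_0|\le\pi,
\]
where $\alpha\in C_c^\infty(-1,1)$ is real and $\int\alpha^2=2$. We use the ansatz of \cite{gh14},
corrected for the Poisson effect. With $\zeta=-V_{,\Gth\Gth}+\nu V_{,zz}$, let
\[
\phi_r=\zeta+\nu tV_{,zz}-\frac{\nu t^2}{2(1-\nu)}\partial_\Gth^4V,\qquad
\phi_\Gth=rV_{,\Gth}-t\zeta_{,\Gth},\qquad\phi_z=-V_{,z}-t\zeta_{,z}.
\]
Since $\|\partial_\Gth^a\partial_z^bV\|=O(h^{-a/4})$, direct differentiation gives, in $L^2$,
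\[
e(\phi)=V_{,zz}\operatorname{diag}(\nu,\nu,-1)
+t\,\partial_\Gth^4V\operatorname{diag}\Big(-\frac\nu{1-\nu},1,0\Big)+O(h^{1/4}).
\]
As $|n|\ell\to\infty$, derivatives of $\alpha$ and integrals containing $e^{\pm2in\Gth}$ are of lower order. Hence
\[
\FS(\phi)=\|V_{,zz}\|^2+\mu^2\|\partial_\Gth^4V\|^2+o(1)=\int_0^L\big(|f''|^2+\mu^2n^8|f|^2\big)dz+o(1).
\]
By Lemma~\ref{lem:mode}(b), $\|\nabla(w-\av{\phi_r})\|=O(h^{-1/8})$, so
$\|\nabla(w+V_{,\Gth\Gth})\|=O(h^{-1/4})$. On the support of $V$ we have $p=p(\Gth_0)+o(1)$ and, by
(\ref{Q}), $s=s(\Gth_0)+O(Qh^{5/16})$. Therefore
\[
2\mu B(w)=2\mu n^4\int_0^L\big(p(\Gth_0)|f'|^2-2s(\Gth_0)n\im(f'\bar f)\big)dz+o(Q).
\]
By (\ref{Phiscaled}), $2\mu B(w)/\FS(\phi)\ge\Lambda-C\delta Q-o(Q)$, with $C$ independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) The displacement $u=(y-x)/h$ is $C$-admissible, with $P=h^{-1}W_F(\nabla y)$. By (\ref{lin}) and (\ref{Korn}),
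\[
\delta^2\mathcal E(\phi;y)=\FS(\phi)+h\FC(\phi)+O(h^{1/4})\FS(\phi).
\]
It remains to apply Theorem~\ref{th:lin} and to note that $h\Lambda[u]=\Lambda[y-x]$.

(b) The field $\LL e(u^h)=\lim_{\lambda\to0}\lambda^{-1}W_F(\nabla y)$ is equilibrated, so
Theorem~\ref{th:lin} gives the asymptotics of $\widehat\lambda$. Part (a) applies uniformly for
$\lambda\le(1+c)\lcl/\Lambda[u^h]=O(h)$. Since $\Phi$ is Lipschitz, in this range
$\Gamma=\lambda\Lambda[u^h]/\lcl+O(h^{3/4})$. Thus for every $\delta\in(0,c)$ and small $h$, the second variation is
positive if $\lambda\Lambda[u^h]\le(1-\delta)\lcl$, and takes negative values if
$\lambda\Lambda[u^h]=(1+\delta)\lcl$.
\end{proof}

The test fields above vanish near the ends. Both theorems therefore remain true if the
variations are required to vanish completely at $z=0,L$.

\section{Scaling instability}\label{sec:inst}

If $p$ has mean $1$, then $\Lambda[u^h]$ is comparable to $Q$. So the bounds (\ref{GH}) hold for
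every trivial branch, with $\epsilon$ replaced by $\|s\|_\infty$. We now look at the exact
asymptotics in the cases of most interest.

\subsection{Uniform twist}

The displacement considered in \cite[Theorem 3.5]{gh16} is $u^h=(\nu r,\epsilon rz,-z)$. It has
$p=1$ and $s=\epsilon/(2+2\nu)$. Theorem~\ref{th:lin} gives, uniformly for bounded $\epsilon$,
\[
\widehat\lambda(h)=\frac{(1+o(1))\lcl}{\Phi(1,q)},\qquad q=\frac{\epsilon\sqrt L}{2(1+\nu)\mu^{1/4}}.
\]
By Lemma~\ref{lem:Phi}, the classical value (\ref{classical}) is asymptotically correct if and
only if $\epsilon=o(h^{1/4})$. The limiting knockdown factor $1/\Phi(1,q)$ departs from $1$
according to the $4/3$ power law (\ref{43}), and it is asymptotic to $1/(c_0|q|)$ for large $|q|$.

\subsection{General imperfections of load}

Suppose that the end values of $U_\Gth$ and $U_z$ are independent of $h$, up to $O(h)$, and that
$\max p>0$. Then Theorem~\ref{th:main}(b) gives the alternative
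\begin{equation}\label{dich}
\lambda^*(h)\sim\frac{\lcl}{\max p}\quad\text{if }s\equiv0,\qquad\qquad
\lambda^*(h)\sim\frac{2\mu^{5/4}}{c_0\sqrt L\,\|s\|_\infty}\quad\text{if }s\not\equiv0.
\end{equation}
The first case occurs exactly when the right-hand side of (\ref{s}) vanishes identically, which
is a condition of infinite codimension. For example, let the bottom be held and the top be pressed
by an uneven plate, so that $U_\Gth(\Gth,L)=0$ and $U_z(\Gth,L)=-L+\epsilon\cos j\Gth$, $j\ge1$.
Then $s$ has mean zero, so there is no torque at leading order. Nevertheless the second case of
(\ref{dich}) holds for every $\epsilon\ne0$, with
\[
\|s\|_\infty=\frac{6j|\epsilon|}{24(1+\nu)+L^2j^2}.
\]
The next theorem, proved in Appendix~\ref{app}, supplies the trivial branches for such data.

\begin{theorem}[Existence of the trivial branch]\label{th:exist}
Let $g=(g_\Gth,g_z)$ be given on $\TT\times\{0,L\}$, bounded in every $C^j$ norm uniformly in $h$.
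Define $p$ and $s$ by (\ref{p}) and (\ref{s}) with $U=g$. Suppose that for some $M,\delta>0$
\begin{equation}\label{range}
\lambda_1\le Mh,\qquad\lambda_1\|s\|_\infty\le Mh^{5/4},\qquad\lambda_1\max p_+\le(1-\delta)\lcl.
\end{equation}
Then for small $h$ there is a trivial branch on $[0,\lambda_1]$, of class $C^1$ in $\lambda$, with
$\partial_\lambda\nabla y=\nabla u^h+O(\lambda)$. The tangential and axial components of $y-x$ at the
ends are $\lambda(g+O(h))$, and uniformly in $\CC$
\[
W_F(\nabla y)=\lambda(\sigma^0+O(h)),\qquad
\sigma^0=\begin{bmatrix}0&0&0\\0&0&s\\0&s&-p-(z-L/2)s'\end{bmatrix}.
\]
\end{theorem}

For this branch $\Lambda[u^h]=\Lambda[g]+O(h^{3/4})$. Suppose that the shear lowers the load at
leading order, in the sense that $\Lambda[g]\ge(1+c)\max p$ and $\Lambda[g]\ge c$. Then
$\lambda_1=(1+c/2)\lcl/\Lambda[g]$ satisfies (\ref{range}). The branch thus passes through the
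buckling load, and (\ref{formula}) holds with no further hypothesis. This covers all fixed smooth
data with $s\not\equiv0$, and all bounded twists with $|\epsilon|\ge ch^{1/4}$.

Every smooth pair $p,s$ arises from data with $g=0$ at $z=0$. This does not conflict with
\cite[Theorem 3.4]{gh16}. There the stress is constant because the boundary condition at $z=0$ is
imposed also on the term of order $r-1$ in a regular expansion. A change of order $h$ in the end
displacements removes that restriction.

\subsection{Safe loads}

The Korn inequality (\ref{Korn}) gives the general bound
$\widehat\lambda\ge ch^{3/2}/\|\sigma\|_\infty$ of \cite{grtr,gh16}. For loads applied at the ends it
can be improved without any assumption on the displacement.

\begin{theorem}\label{th:safe}
For every symmetric equilibrated field $\sigma$ and every $\phi\in V_h$,
\[
|\FC(\phi)|\le Ch^{-5/4}\|\sigma\|_\infty\FS(\phi).
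\]
\end{theorem}

\begin{proof}
Let $\|\sigma\|_\infty=\|e(\phi)\|=1$. The relations (\ref{mom}) and (\ref{equil}) use only
equilibrium and symmetry. They give $Ne_r=h\CD^1$ and $X=h\CD^2$. With $\rho=h^{1/2}$,
(\ref{moll}) gives $X=(X-A_\rho X)+A_\rho X=h^{1/2}\CD^1$ in $\omega_\rho$. So $Ne_r$ and $X$ contribute
$O(h^{-5/4})$ to (\ref{cut}). The same is true of $Y$ and $Z$, because
$\|G_{\Gth z}\|_{L^1}+\|G_{zz}\|_{L^1}\le Ch^{-5/4}$.
\end{proof}

The twist shows that the exponent is sharp. Thus no imperfection of the end loads with bounded
stress can bring $\widehat\lambda$ down to the order $h^{3/2}$. This supports the view of \cite{gh16}
that this order must come from imperfections of shape.

We close by stating the limits of these results. Theorem~\ref{th:main} retains the uniform bound
on the displacement gradient from the general theory, and so excludes the bending layer of an end
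that is radially restrained before buckling. Theorem~\ref{th:exist} matches the end data, including
the vanishing of the radial traction, only up to $O(\lambda h)$. When the shear does not affect the
load at leading order, it gives a stable branch up to any fixed fraction of $\lcl/\max p$, but does
not continue it further.

\appendix
\section{Non-linear trivial branch for general end data}\label{app}

We prove Theorem~\ref{th:exist}. Constants may now depend on $\delta$ and on the bounds for $g$.
We seek $y=x+\lambda u$ such that $\Pi(\nabla u)$ is equilibrated, where
$\Pi(G)=\lambda^{-1}W_F(I+\lambda G)$. This function is smooth in $(G,\lambda)$, and equals $\LL G$ at $\lambda=0$.

\medskip\noindent\emph{Step 1: an approximate solution.} Let $\tau=t/h$, let $z\in[-L/2,3L/2]$, and put
$\mathsf dP=(Pe_\Gth)_{,\Gth}+r(Pe_z)_{,z}$. A smooth field $P$ is equilibrated if
\[
\mathcal G(P)=(\mathcal G_1,\mathcal G_2)=\Big(rPe_r+h\int_{-1/2}^\tau\mathsf dP\,d\tau',\ \av{\mathsf dP}\Big)
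\]
vanishes. For $u=u^0(\Gth,z)+hu^1(\tau,\Gth,z)$ we have
\[
\nabla u=u^1_{,\tau}\otimes e_r+(1+h\tau)^{-1}u_{,\Gth}\otimes e_\Gth+u_{,z}\otimes e_z,
\]
so $\mathcal G(\Pi(\nabla u))$ depends smoothly on $(h,\lambda)$ near $(0,0)$. At $h=\lambda=0$ it is the linear map
\[
\mathcal L(u^0,u^1)=\big(\sigma e_r,\ (Ne_\Gth)_{,\Gth}+(Ne_z)_{,z}\big),\qquad\sigma=\LL\nabla u,\quad N=\av\sigma.
\]
This map has a continuous right inverse on smooth functions. Indeed, its first component prescribes
$Ne_r$. The second then determines $X$, $Y_{,z}$ and $Z_{,z}$ in turn, and we find $N$ by integrating in $z$.
Hooke's law for $N$ determines $u^0_{z,z}$, $u^0_{\Gth,z}+u^0_{z,\Gth}$ and $u^0_r+u^0_{\Gth,\Gth}$, from which
we find $u^0$ in the same way. Finally $\sigma e_r$ determines $u^1_{,\tau}$, because
$a\mapsto\LL(a\otimes e_r)e_r$ is invertible.

The same procedure gives an element of the kernel of $\mathcal L$ with $\sigma=\sigma^0$ and
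\[
u_z^0=g_z(\Gth,0)+\int_0^z\sigma^0_{zz}dz',\qquad
u^0_\Gth=g_\Gth(\Gth,0)+\int_0^z\big(2(1+\nu)s-u^0_{z,\Gth}\big)dz'.
\]
By (\ref{p}) and (\ref{s}) these functions agree with $g$ at $z=L$ as well. We start from this element
and use the right inverse to cancel the Taylor coefficients of $\mathcal G$ in $(h,\lambda)$, in order of
increasing degree. We obtain $u^a$, with $u^0,u^1$ polynomial in $(h,\lambda)$, such that for
$\lambda\le Mh$ the residual $\mathcal G=\mathcal G(\Pi(\nabla u^a))$ is $O(h^7)$ and $\partial_\lambda\mathcal G=O(h^6)$.
The same bounds hold for all derivatives in $(\tau,\Gth,z)$. Moreover $\LL\nabla u^a=\sigma^0+O(h)$, and
$\nabla u^a$, $\partial_\lambda\nabla u^a$ are bounded together with these derivatives. Define $R$ by
\[
rRe_r=\mathcal G_1-h(\tau+\tfrac12)\mathcal G_2,\qquad Re_\Gth=0,\qquad rRe_z=\int_0^z\mathcal G_2dz'.
\]
Then $\mathcal G(R)=\mathcal G$, so $\Pi(\nabla u^a)-R$ is equilibrated. Let
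$\|F\|_*=\|F\|_\infty+h^{1/2}[F]_{C^{0,1/2}}$ be the H\"older norm in the variable $x/h$. Then
$\|R\|_*\le Ch^7$ and $\|\partial_\lambda R\|_*\le Ch^6$.

\medskip\noindent\emph{Step 2: the linearized problem.} The second variation degenerates at the buckling
load. We avoid this by correcting $u^a$ with short axial waves only. Identify $z=-L/2$ with $z=3L/2$;
integrals and norms now refer to this periodic shell. Let $\mathcal H$ consist of the $H^1$ fields with no
axial frequencies $|\xi|\le J$, where $J\ge1$ is a constant to be chosen. By Lemma~\ref{lem:mode}, for $\psi\in\mathcal H$,
\begin{equation}\label{high}
\|\nabla\psi\|\le C(1+J^{-1/2}h^{-3/4})\|e(\psi)\|,\qquad\lcl\|\psi_{,z}\|^2\le(1+o(1))\FS(\psi),
\end{equation}
with $C$ independent of $J$. Put
\[
\Sigma=-p\,e_z\otimes e_z+s(e_\Gth\otimes e_z+e_z\otimes e_\Gth),\qquad\mathsf AG=\LL G+\lambda G\Sigma.
\]
The tensor $\mathsf A$ does not depend on $z$. By (\ref{range}) and (\ref{high}),
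\begin{align*}
\int(\mathsf A\nabla\psi,\nabla\psi)&\ge\FS(\psi)-\lambda\max p_+\|\psi_{,z}\|^2-2\lambda\|s\|_\infty\|\psi_{,z}\|\|\nabla\psi\|\\
&\ge(\delta-CJ^{-1/2}-o(1))\FS(\psi).
\end{align*}
We fix $J$ so that $CJ^{-1/2}\le\delta/2$.

Let $\varphi_i(z)$ be a real basis of the trigonometric polynomials with $|\xi|\le J$. These functions are
linearly independent on $(L,3L/2)$, so there are $\beta_i\in C_c^\infty(L,3L/2)$ with
$\int\beta_i\varphi_jdz=\delta_{ij}$. Take $\chi\in C_c^\infty(-L/2,3L/2)$ equal to $1$ on $[0,L]$, and let
\[
TF=\chi F-\sum_i\beta_i\int\chi F\varphi_i\,dz.
\]
Then $TF=F$ for $0\le z\le L$, and $TF$ has no frequencies $|\xi|\le J$. The operator $T$ acts on each
matrix entry separately. It is bounded in $\|\cdot\|$ and in $\|\cdot\|_*$, uniformly in $h$.

Let $\mathsf B=W_{FF}(I+\lambda\nabla u^a)-\mathsf A$. Then $\|\mathsf B\|_*\le C\lambda$, and by (\ref{lin})
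\[
|(\mathsf BG,G')|\le C\lambda\big(\|s'\|_\infty|Ge_z||G'e_z|+|G_s||G'|+|G||G'_s|+h|G||G'|\big).
\]
We use this with $G=\nabla\psi$ and $G'=T^*\nabla\psi$. The adjoint $T^*$ commutes with taking columns and
symmetric parts. Also $\lambda\|s'\|_\infty\le C\lambda\|s\|_\infty^{1/2}\le Ch^{9/8}$. Hence (\ref{high}) gives
\[
\Big|\int(T[\mathsf B\nabla\psi],\nabla\psi)\Big|\le Ch^{1/8}\FS(\psi).
\]
Let $F$ be a matrix field with no frequencies $|\xi|\le J$. By the Lax--Milgram lemma there is a unique
$\psi\in\mathcal H$ with
\begin{equation}\label{linear}
\int(\mathsf A\nabla\psi+T[\mathsf B\nabla\psi]+F,\nabla\phi)=0
\end{equation}
for all $\phi\in\mathcal H$, and $\|\nabla\psi\|\le Ch^{-3/2}\|F\|$. None of the three terms has frequencies
$|\xi|\le J$, so (\ref{linear}) holds for every periodic $\phi\in H^1$.

We regard (\ref{linear}) as the traction problem for $\LL$ with the additional stress
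$F'=\lambda\nabla\psi\Sigma+T[\mathsf B\nabla\psi]+F$. In the variable $x/h$ the periodic shell has a uniformly
smooth boundary. The local Schauder estimates \cite{adn} on balls of radius comparable to $h$ give
$\|\nabla\psi\|_*\le C(\|F'\|_*+h^{-1}\|\nabla\psi\|)$. Since $\|F'\|_*\le C\lambda\|\nabla\psi\|_*+\|F\|_*$, we obtain
the a priori bound
\begin{equation}\label{Schauder}
\|\nabla\psi\|_*\le Ch^{-3}\|F\|_*.
\end{equation}
It holds uniformly if $\Sigma$ and $\mathsf B$ are multiplied by a parameter in $[0,1]$. By the method of
continuity, the solution of (\ref{linear}) satisfies (\ref{Schauder}) whenever $\|F\|_*<\infty$.

\medskip\noindent\emph{Step 3: the exact solution.} Let
\[
\mathcal N(G)=\Pi(\nabla u^a+G)-\Pi(\nabla u^a)-(\mathsf A+\mathsf B)G.
\]
On the unit ball of $\|\cdot\|_*$ we have
$\|\mathcal N(G)-\mathcal N(G')\|_*\le C(\|G\|_*+\|G'\|_*)\|G-G'\|_*$. Consider the map that sends
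$\psi\in\mathcal H$ to the solution of (\ref{linear}) with $F=T[\mathcal N(\nabla\psi)+R]$. By (\ref{Schauder}) it
is a contraction of a ball $\|\nabla\psi\|_*\le Ch^4$. By the implicit function theorem its fixed point $\psi$ is
$C^1$ in $\lambda$. Differentiating the equation and using (\ref{Schauder}) again gives
$\|\partial_\lambda\nabla\psi\|_*\le Ch$.

For $0<z<L$ the operator $T$ is the identity, so (\ref{linear}) says that
\[
\Pi(\nabla u^a+\nabla\psi)-\big(\Pi(\nabla u^a)-R\big)
\]
is equilibrated in $\CC$. By Step 1, $y=x+\lambda(u^a+\psi)$ is an equilibrium. The gradient of $u^a+\psi$ and
its derivative in $\lambda$ are uniformly bounded, so $y$ is a trivial branch with
$u^h=(u^a+\psi)|_{\lambda=0}$, and $\partial_\lambda\nabla y=\nabla u^h+O(\lambda)$. Finally, $\psi$ has mean zero in
$z$, so $\psi=O(h^4)$. The statements about the end displacements and the stress now follow from Step 1.\qed

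\end{document}
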